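# Brass's conjecture with a colour class of size √n, and Brass-type problems in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-Campos proved Brass's conjecture by showing that the diameter graph of a finite set in ℝ³ becomes 3-colourable after one point is deleted. We show that, for a set of n points, one of the three colour classes can moreover be given fewer than √n − 3/4 points. This bound is exactly optimal for a set of integers n of density 3/4, and within 1 of optimal for every n. The proof also answers a question of Nakamoto and Ozeki on quadrangulations of the projective plane. In ℝᵈ, we show that no bounded number of deletions guarantees k-colourability if k < d, or if k = d ≥ 347.

## 1. Introduction

The *diameter graph* of a finite set S ⊂ ℝᵈ joins two points when their distance is diam S. Let Brₙ(k,d) be the least r such that every n-vertex diameter graph in ℝᵈ can be made k-colourable by deleting at most r vertices. Put Br(k,d) = supₙ Brₙ(k,d).

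### Previous results

Dol'nikov [7] proved that Br(2,2) = 1, and Alon [1] proved that Br(2,3) = ∞. Brass [2, p. 231] conjectured that Br(3,3) is finite. López-Campos [10] proved that Br(3,3) = 1 and asked for which pairs (k,d) the number Br(k,d) is finite. He conjectured that Br(3,4) = ∞; this value appears in his table, but his text states that it is unproved.

The theorem Br(3,3) = 1 gives no information on the sizes of the colour classes. The corresponding problem has been studied for non-bipartite quadrangulations of the projective plane ℙ². Damásdi [5, Theorem 1.8] showed that a graph with at least one edge is a diameter graph in ℝ³ if and only if it is a subgraph of a simple quadrangulation of this kind.

Nakamoto and Ozeki [12] asked whether every such quadrangulation on n vertices has a 4-colouring with one class of size 1 and another of size o(n). The best results I know are due to Esperet and Stehlík [8, Theorems 1.2–1.4]. Call a vertex set T a *transversal* of G if G − T is bipartite. They proved the following for non-bipartite quadrangulations of ℙ² on n vertices.

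* There is a transversal of size at most 1/4 + √(n − 15/16). It may induce many edges, so it does not give the desired colouring.
* There is a transversal of size less than √(2Δn) that induces a single edge, where Δ is the maximum degree. This answers the question when Δ = o(n).
* For each r ≥ 2 there is an example Gᵣ, a simple graph on r² vertices, with no transversal of size less than r.

### New results

**Theorem 1.** *Every set S of n ≥ 2 points in ℝ³ has a partition S = {p} ∪ A₁ ∪ A₂ ∪ A₃, with empty parts allowed, such that no Aᵢ contains two points at distance diam S and*

$$|A_1|<\sqrt n-\tfrac34 .$$

*For every n ≥ 4 there is an n-point set for which every such partition has |A₁| ≥ ⌊√n⌋ − 1.*

Call an embedding of a graph in ℙ² *even* if every contractible closed walk has even length. Equivalently, the lift of the graph to the sphere is bipartite. Every quadrangulation of ℙ² is evenly embedded. Theorem 1 is a consequence of the following result.

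**Theorem 2.** *Every simple graph on n ≥ 1 vertices with an even embedding in ℙ² has a transversal T that induces at most one edge and satisfies*

$$|T|\le \tfrac14+\sqrt{n-\tfrac7{16}} .$$

This replaces √(2Δn) by √n + 1/4 and answers the question of Nakamoto and Ozeki without any degree assumption. If r² ≤ n < (r+1)² − r/2, the bound gives |T| ≤ r. For these n, which have density 3/4, the optimal bound in Theorem 1 is exactly r − 1.

We also settle the question of [10] in two ranges of higher dimensions.

**Theorem 3.** *For each d ≥ 2 there is c(d) > 0 such that, for 1 ≤ k < d and n ≥ 3^{d−1},*

$$\mathrm{Br}_n(k,d)\ge c(d)\,n^{(d-k)/(d-1)} .$$

*In particular, Br(k,d) = ∞ whenever k < d, and Br(3,4) = ∞.*

**Theorem 4.** *For every d ≥ 347 there is C(d) such that Brₙ(k,d) ≥ ⌊n/C(d)⌋ for all k ≤ d + 41. In particular, Br(d,d) = ∞ for d ≥ 347.*

Thus the pattern Br(1,1) = Br(2,2) = Br(3,3) = 1 does not persist in high dimensions, even with a constant depending on d.

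We use the following *padding* observation throughout. Adding non-extreme points of conv S to S only adds isolated vertices to the diameter graph. So an example with at most n points yields one with exactly n points.

## 2. Proof of Theorems 1 and 2

The transversal will be a shortest path of face diagonals whose ends are adjacent. We cut ℙ² along this path and its closing edge to obtain a disc. We then represent distances in the disc by two families of cuts, and count crossings between the families in two ways.

Cutting a sphere along a shortest path between antipodes, together with its antipodal image, is an idea from Berger's area estimate for spheres with an involution. The final count is modelled on the Diaconis–Graham inequality between inversions and total displacement [6].

We need one external result. A *cut* is the set of edges between a vertex set and its complement.

**Cut theorem** (a special case of Schrijver [13]). *Let H be a connected bipartite plane graph. There are pairwise edge-disjoint cuts of H such that, for any two vertices u, v on the outer face, the number of these cuts separating u from v equals dist_H(u,v).*

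We also use the standard fact that the complement of a simple non-contractible closed curve in ℙ² is an open disc. In an even embedding, every subgraph disjoint from such a curve is therefore bipartite.

### 2.1. Reduction to quadrangulations

Let G be as in Theorem 2. If G is bipartite, take T = ∅. Otherwise G has an odd cycle C, which is non-contractible. All components not containing C are bipartite, so we may assume that G is connected.

Cutting along C gives a connected graph in a disc that contains the boundary of the disc. Hence every face of G is an open disc. Facial walks are contractible and so have even length. Their length is at least 4, because G is simple and connected and has at least three vertices.

Suppose a face has length at least 6. Draw an arc inside it between two corners that are three steps apart. This arc is homotopic to a walk of length 3.

* If both corners belong to the same vertex x, the arc is a simple non-contractible closed curve meeting the graph only at x. Then T = {x} proves the theorem.
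* Otherwise, add the arc as an edge. The embedding remains even, and the face splits into a face of length 4 and a face of length at least 4.

Each addition decreases the sum of (length − 4) over all faces, so the process terminates. We may therefore assume that G is a spanning subgraph of an evenly embedded, connected, loopless multigraph Q whose faces are discs bounded by closed walks of length 4. By Euler's formula, Q has n − 1 faces.

### 2.2. The transversal

Define a multigraph D on V(Q) by taking the two *diagonals* x₀x₂ and x₁x₃ of each face x₀x₁x₂x₃.

Going around a vertex shows that all its Q-neighbours lie in one component of D. Hence, if x₀x₁…x₂ⱼ is an odd cycle of Q, the Q-adjacent vertices x₀ and x₂ⱼ lie in one component of D.

We may thus choose a shortest path v₁…v_ℓ in D among those whose ends are adjacent in Q. Put

$$T=\{v_1,\dots,v_\ell\},\qquad m=\ell-1\ge1 .$$

Minimality gives

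$$\operatorname{dist}_D(v_i,v_j)=|i-j|,\qquad \operatorname{dist}_D(u,v)\ge m\quad\text{for all }uv\in E(Q). \tag{1}$$

In particular, v₁ and v_ℓ are the only two vertices of T that are adjacent in Q. So G[T] has at most one edge.

The m diagonals on the path belong to different faces. Indeed, if vᵢvᵢ₊₁ and vⱼvⱼ₊₁ with i < j were the two diagonals of one face, then vᵢ and vⱼ would be adjacent in Q, although j − i < m.

Draw these diagonals inside their faces and add an edge v_ℓv₁ of Q. The result is a simple closed curve γ. It is homotopic to a closed walk of length 2m + 1, so it is non-contractible. Since Q − T is disjoint from γ, the set T is a transversal.

It remains to prove that

$$4(n-\ell)\ge 4m^2+2m. \tag{2}$$

This inequality is equivalent to n ≥ ℓ² − (ℓ − 1)/2, and hence to the bound in Theorem 2.

### 2.3. The disc

Lift Q to a bipartite graph Q̃ on the sphere, and colour its two classes black and white. The preimage of γ is a Jordan curve. It passes in order through

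$$b_1,\dots,b_\ell,\ w_1,\dots,w_\ell,$$

where bᵢ and wᵢ are the two lifts of vᵢ. We name the colours so that the bᵢ are black and the wᵢ are white.

Let Ω be one of the two closed discs bounded by this curve. Its interior projects homeomorphically onto ℙ² ∖ γ. So Ω is divided into the following cells:

* n − 1 − m = n − ℓ quadrilaterals;
* 2m triangles, one on each boundary diagonal bᵢbᵢ₊₁ or wᵢwᵢ₊₁.

Let J = {3/2, 5/2, …, ℓ − 1/2}, a set of size m. For t = i + 1/2 ∈ J, let w′ₜ be the white apex of the triangle on bᵢbᵢ₊₁. Let b′ₜ be the black apex of the triangle on wᵢwᵢ₊₁. Consider the closed walk

$$Z=\underbrace{b_1,w'_{3/2},b_2,\dots,w'_{\ell-1/2},b_\ell}_{\text{upper row}},\ \underbrace{w_1,b'_{3/2},w_2,\dots,b'_{\ell-1/2},w_\ell}_{\text{lower row}} .$$

We call its terms *positions*; a vertex may occupy several positions. The *coordinate* of a position is its subscript. Since coordinates increase along both rows, we have the following rule.

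> **(R)** Take two disjoint pairs of positions, each with one position in each row. Let their upper and lower coordinates be (α,β) and (α′,β′). The pairs alternate around Z if and only if (α − α′)(β − β′) > 0.

Let B be the plane multigraph on the black vertices of Ω whose edges are the black diagonals of the quadrilaterals and the boundary diagonals bᵢbᵢ₊₁. Define W in the same way on the white vertices. Everything below is symmetric under exchanging the two colours and the two rows.

The graph B is connected. To see this, note first that Q̃ ∩ Ω is connected, since each boundary diagonal can be bypassed along its triangle. Two edges of Q̃ ∩ Ω that are consecutive in Ω around a white vertex form a corner of a cell, and their black ends are joined in B. So all neighbours in Ω of a white vertex lie in one component of B, and connectedness follows.

Edges of B project to edges of D. Moreover, b′ₜ projects to a common Q-neighbour of v_{t−1/2} and v_{t+1/2}. Thus (1) implies

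$$\operatorname{dist}_B(b_i,b_j)=|i-j|,\qquad \operatorname{dist}_B(b'_t,\,b_{t\pm1/2})\ge m\quad(t\in J). \tag{3}$$

### 2.4. Two families of cuts

For a set X of black vertices, an *end* of X is a white position of Z whose two neighbouring positions are separated by X.

**Lemma 5.** *There is a family of subsets of V(B), with repetitions allowed, such that:*

1. *the endpoints of each edge of B are separated by at most two members;*
2. *any two black positions u, v are separated by exactly 2 dist_B(u,v) members;*
3. *every member has exactly two ends.*

*Proof.* Each bᵢ lies on ∂Ω. Each b′ₜ can be joined to ∂Ω by an arc through its own triangle that otherwise avoids B. So all black positions lie on the outer face of B.

Delete the loops of B, subdivide every edge once, and apply the cut theorem. Split each resulting cut into edge-disjoint minimal cuts. The conclusion of the cut theorem still holds, for the following reason. A cut separating u and v meets a shortest u–v path in an odd number of edges, so at least one of its parts separates u and v. On the other hand, the number of edge-disjoint separating cuts cannot exceed the length of that path.

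Choose one side of each minimal cut and intersect it with V(B). These sets satisfy properties 1 and 2.

Both sides of a minimal cut in a connected graph are connected. Suppose four black positions, in cyclic order, lay alternately on the two sides. Using the arcs through the triangles, we would get disjoint paths in Ω joining two alternating pairs of boundary points. This is impossible. So every set has zero or two ends. Discard those with no ends, since they separate no positions. ∎

Call the members of this family *black cuts*. Obtain *white cuts* from W in the same way; their ends are black positions. Cuts are always counted with multiplicity.

A black cut and a white cut *cross* if their ends alternate around Z. Let I be the number of crossing pairs.

**Lemma 6.** *I ≤ 4(n − ℓ).*

*Proof.* Let X be a black cut and Y a white cut. For each edge bw of Q̃ ∩ Ω, with b black, put φ(bw) = 1_X(b)1_Y(w). The sum of φ around a quadrilateral b, w, b*, w* is

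$$\bigl(1_X(b)+1_X(b^*)\bigr)\bigl(1_Y(w)+1_Y(w^*)\bigr). \tag{4}$$

The two boundary edges b_ℓw₁ and w_ℓb₁ each occur once as a side of a cell. Every other edge of Q̃ ∩ Ω occurs twice. Hence the sum of (4) over all quadrilaterals is congruent modulo 2 to the sum of φ along Z.

Group the edges of Z by their white positions. This shows that the sum along Z is congruent to the number of ends of X that lie in Y. If X and Y cross, that number is 1.

So for every crossing pair (X,Y) there is a quadrilateral whose black corners are separated by X and whose white corners are separated by Y. By property 1 of Lemma 5, each of the n − ℓ quadrilaterals serves at most 2 · 2 pairs. ∎

### 2.5. Counting crossings

**Lemma 7.** *I ≥ 4m² + 2m.*

*Proof.* By (3) and Lemma 5, each position w′ₜ is an end of exactly two black cuts. So black cuts have 2m ends in the upper row in total. Exactly 2m black cuts separate b₁ from b_ℓ, and each of these has exactly one end in the upper row. Consequently every black cut is of one of two kinds.

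* A *long* cut has ends w′ₓ and w_y, where x ∈ J and y is an integer. We say that it has *type* (x,y). For each x ∈ J there are exactly two long cuts with first coordinate x.
* A *short* cut has both ends in the lower row.

For t ∈ J define three numbers:

* aₜ counts the long black cuts of type (x,y) with t strictly between x and y;
* pₜ ∈ {0,1,2} counts the long black cuts of type (t,y) with y > t;
* sₜ counts the short black cuts whose ends have coordinates on opposite sides of t.

Symmetrically, a long white cut of type (x′,y′) has ends b′_{x′} and b_{y′}, and a short white cut has both ends in the upper row. Define a′ₜ, p′ₜ and s′ₜ for white cuts in the same way.

*Step 1: there are many short cuts.* Fix t ∈ J and i ∈ {t − 1/2, t + 1/2}. By (3), at least 2m black cuts separate bᵢ from b′ₜ. Exactly sₜ of them are short. Since there are only 2m long cuts, sₜ is at least the number of long cuts that do not separate these two positions. By (R), those are the cuts with

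$$(x-i)(y-t)<0 .$$

All cuts counted by aₜ satisfy this inequality, because |x − t| ≥ 1 for them. Among the two cuts with x = t, exactly pₜ satisfy it when i = t + 1/2, and exactly 2 − pₜ do when i = t − 1/2. Using both choices of i, and arguing in the same way for white cuts, we get

$$s_t\ge a_t+\max(p_t,2-p_t),\qquad s'_t\ge a'_t+\max(p'_t,2-p'_t). \tag{5}$$

*Step 2: one short cut and one long cut.* A short black cut counted by sₜ crosses both long white cuts that end at b′ₜ. The symmetric statement also holds. The number of crossing pairs of this kind is therefore

$$2\sum_{t\in J}(s_t+s'_t). \tag{6}$$

*Step 3: two long cuts.* By (R), a long black cut of type (x,y) and a long white cut of type (x′,y′) cross exactly when

$$(x-y')(y-x')>0 .$$

There are 4m(m − 1) pairs with x ≠ x′. Take such a pair, and suppose that x′ is not between x and y and that x is not between x′ and y′. Then y − x′ and x − y′ both have the sign of x − x′, so the pair crosses.

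The first supposition fails for 2∑aₜ pairs, and the second for 2∑a′ₜ pairs. So the number of crossing pairs with x ≠ x′ is at least

$$4m(m-1)-2\sum_{t\in J}(a_t+a'_t). \tag{7}$$

A pair with x = x′ = t crosses exactly when y and y′ lie on opposite sides of t. The number of such pairs is

$$p_t(2-p'_t)+p'_t(2-p_t). \tag{8}$$

*Step 4: adding up.* Add (6), (7) and the terms (8), and apply (5). The terms aₜ and a′ₜ cancel, leaving

$$I\ge 4m(m-1)+\sum_{t\in J}F(p_t,p'_t),$$

where

$$F(p,q)=2\max(p,2-p)+2\max(q,2-q)+p(2-q)+q(2-p).$$

If p = 1 or q = 1, the last two terms sum to 2 and the first two sum to at least 4. Otherwise the first two terms sum to 8. Thus F ≥ 6 on {0,1,2}², and I ≥ 4m(m − 1) + 6m = 4m² + 2m. ∎

Lemmas 6 and 7 give (2). This proves Theorem 2. ∎

### 2.6. Proof of Theorem 1

Swanepoel [14, Theorem 2] proved that every diameter graph in ℝ³ has a bipartite double covering with a centrally symmetric drawing on the sphere. The quotient by the antipodal map is an even embedding in ℙ². Let T be given by Theorem 2.

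If T is empty, replace it by any single point. Choose p ∈ T, taking p to be an endpoint of the edge induced by T if there is one. Put A₁ = T ∖ {p}, and let A₂, A₃ be a bipartition of S ∖ T. All three sets are independent, and |A₁| < √n − 3/4.

For the lower bound, put r = ⌊√n⌋. By Damásdi's theorem, the Esperet–Stehlík graph Gᵣ is a diameter graph in ℝ³. Pad its realization to n points. In any partition as in the theorem, {p} ∪ A₁ is a transversal, so |A₁| ≥ r − 1. ∎

The preprint [5] is used only for this lower bound.

## 3. Proof of Theorem 3

Let 0 < ρ ≤ 1. Call a finite set X of unit vectors in ℝᵈ *ρ-self-polar* if

$$\operatorname{conv}X=\{u\in\mathbb R^d:\langle u,x\rangle\ge-\rho\ \text{ for all }x\in X\}.$$

Such sets are the vertex sets of Lovász's strongly self-dual polytopes [11]. We first give a quantitative version of his layered construction. A similar continuity argument appears in [3].

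**Lemma 8.** *For every d ≥ 1 and every odd N ≥ 3 there is a ρ-self-polar set X ⊂ ℝᵈ with*

$$|X|\le N^{d-1},\qquad 1-\rho\le\frac{(d-1)\pi^2}{2N^2}.$$

*Proof.* For d = 1 take X = {−1, 1} and ρ = 1. Suppose that X₀ ⊂ ℝ^{d−1} has been constructed, with parameter ρ₀. On ℝ² put

$$\beta\bigl((r,h),(r',h')\bigr)=\rho_0rr'+hh',\qquad q(t)=(\sin t,\cos t).$$

*Choosing ρ.* Let 0 ≤ ρ < ρ₀. The sinusoid s ↦ β(q(t),q(s)) exceeds ρ at s = t and is negative at s = t ± π. So it equals ρ at exactly one point t⁺ ∈ (t, t + π) and exactly one point t⁻ ∈ (t − π, t). These points depend continuously on (t,ρ). By symmetry of β, the maps t ↦ t⁺ and t ↦ t⁻ are mutually inverse. Hence they are increasing homeomorphisms of ℝ.

Define tⱼ for j ∈ ℤ by t₀ = 0 and tⱼ₊₁ = tⱼ⁺. When ρ = 0 we have t₂ = π, so t_N > π.

If ρ → ρ₀ and t → π/2, then t⁺ → π/2. Indeed, every limit point s lies in [π/2, 3π/2] and satisfies ρ₀ sin s = ρ₀. So the N-th iterate of π/2 tends to π/2 as ρ → ρ₀. By monotonicity, t_N < π when ρ is close to ρ₀.

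We may therefore fix ρ ∈ (0,ρ₀) with t_N = π. Some step satisfies tⱼ₊₁ − tⱼ ≤ π/N, and for that step

$$\rho=\cos(t_{j+1}-t_j)-(1-\rho_0)\sin t_j\sin t_{j+1}\ \ge\ \rho_0-\frac{\pi^2}{2N^2}.$$

This gives the required bound on 1 − ρ.

*A polygon.* The symmetries of β give t₋ⱼ = −tⱼ and t_{j+N} = tⱼ + π. Let Π be the convex N-gon with vertices q(tⱼ), j even. It is symmetric under (r,h) ↦ (−r,h).

For even j, the inequality β(z,q(tⱼ)) ≥ −ρ is equivalent to β(z,q(t_{j+N})) ≤ ρ. On the unit circle it fails exactly on the open arc from q(t_{j+N−1}) to q(t_{j+N+1}). Since N is odd, these are consecutive vertices of Π, and every side of Π arises in this way. Thus

$$\Pi=\{z:\beta(z,z')\ge-\rho\ \text{ for every vertex }z'\text{ of }\Pi\}. \tag{9}$$

*The set X.* Put

$$X=\{(rv,h):v\in X_0,\ (r,h)\text{ a vertex of }\Pi\text{ with }r\ge0\}.$$

This is a set of at most N|X₀| unit vectors.

Let g(u) = max_{v∈X₀} ⟨−u,v⟩/ρ₀. Since X₀ is ρ₀-self-polar, g is the gauge of conv X₀. That is, g ≥ 0, and for r ≥ 0 we have u ∈ r·conv X₀ if and only if g(u) ≤ r. By (9) and the symmetry of Π,

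$$P:=\{y:\langle y,x\rangle\ge-\rho\ \text{ for all }x\in X\}=\{(u,h):(g(u),h)\in\Pi\}.$$

For v ∈ X₀ and r ≥ 0 we have 0 ≤ g(rv) ≤ r. So X ⊂ P, and hence conv X ⊂ P.

Conversely, let (u,h) ∈ P. Write (g(u),h) = ∑λⱼ(rⱼ,hⱼ) as a convex combination of vertices of Π. Then R = ∑λⱼ|rⱼ| is at least g(u), so u = Ru₀ for some u₀ ∈ conv X₀. Therefore (u,h) = ∑λⱼ(|rⱼ|u₀, hⱼ) ∈ conv X. ∎

**Lemma 9.** *Let X ⊂ ℝᵈ be ρ-self-polar, and put δ = √(2 − 2ρ). Suppose that deleting R ⊂ X from the diameter graph of X leaves a k-colourable graph, where 1 ≤ k ≤ d. Then every k-dimensional linear subspace is within distance 3δ/2 of some point of R.*

*Proof.* Put P = conv X. Let K ⊂ ℝ^{d+1} be the cone generated by the vectors (x,√ρ), x ∈ X. Self-polarity says that K equals its dual cone.

Let pr be the nearest-point projection onto K, which is continuous. Moreau's decomposition for a self-dual cone states that

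$$\zeta=\operatorname{pr}(\zeta)-\operatorname{pr}(-\zeta),\qquad \langle\operatorname{pr}(\zeta),\operatorname{pr}(-\zeta)\rangle=0 .$$

Apply this to ζ = (z,0), where z is a unit vector. The two projections have the same last coordinate. It is positive, since otherwise both projections would vanish. Writing pr(z,0) = λ(a(z),√ρ), we obtain a continuous map a from the unit sphere to P such that

$$z=\lambda\bigl(a(z)-a(-z)\bigr),\qquad \langle a(z),a(-z)\rangle=-\rho, \tag{10}$$

where λ = λ(z) > 0.

Let A(z) be the vertex set of the smallest face of P containing a(z). Then a(z) is a convex combination of A(z) with all weights positive. All inner products in X are at least −ρ. So (10) forces

$$\langle x,y\rangle=-\rho\qquad\text{for all }x\in A(z),\ y\in A(-z).$$

All these pairs are therefore edges of the diameter graph.

Any u, u′ ∈ P with ⟨u,u′⟩ = −ρ satisfy |u + u′| ≤ δ. Hence, for x ∈ A(z),

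$$|a(z)-a(-z)-2x|\le|a(z)+a(-z)|+2\,|x+a(-z)|\le3\delta .$$

By (10), x is within 3δ/2 of the line ℝz.

Suppose a k-dimensional subspace L is at distance greater than 3δ/2 from every point of R. Then A(z) ∩ R = ∅ for every unit vector z ∈ L.

Fix a proper k-colouring of X ∖ R. Let Uᵢ be the set of unit vectors z ∈ L for which A(z) contains a point of colour i. The set Uᵢ is open, because its complement is the preimage under a of the union of the faces of P with no vertex of colour i. No Uᵢ contains an antipodal pair, since A(z) and A(−z) are completely joined.

So a (k − 1)-sphere is covered by k open sets, none of which contains an antipodal pair. This contradicts the Lusternik–Schnirelmann–Borsuk theorem. ∎

*Proof of Theorem 3.* Let N be the largest odd integer with N^{d−1} ≤ n. Then N ≥ 3 and N ≥ (3/5)n^{1/(d−1)}. Take X from Lemma 8, so that δ ≤ π√(d−1)/N.

A uniformly random k-dimensional subspace is within distance η of a fixed unit vector with probability O_d(η^{d−k}). By Lemma 9 and the union bound, any set R whose deletion leaves a k-colourable graph satisfies

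$$1\le |R|\cdot O_d\bigl(N^{-(d-k)}\bigr).$$

Padding X to n points completes the proof. ∎

For d = 3 and k = 2 the exponent is 1/2, which is optimal by Theorem 1.

## 4. Proof of Theorem 4

We start from Hinrichs's counterexample to Borsuk's conjecture [9]. The new point is that 24 extra dimensions suffice to place arbitrarily many disjoint copies of it without increasing the diameter.

Let Λ be the set of the 196560 minimal vectors of the Leech lattice in ℝ²⁴. They have squared norm 4, and inner products of distinct vectors lie in {−4, 0, ±1, ±2}; see [4]. Let H be the graph on Λ in which x and y are adjacent when ⟨x,y⟩ ∈ {0, −1}. The next lemma is essentially Hinrichs's, and we include a proof for completeness.

**Lemma 10.** *χ(H) ≥ 564.*

*Proof.* Let A be an independent set. Its inner products between distinct vectors lie in {−4, −2, 1, 2}.

Let ±x₁, …, ±xⱼ be the antipodal pairs contained in A. Then ⟨x_a,x_b⟩ = ±2 for a ≠ b. Modulo 2, half the Gram matrix of x₁, …, xⱼ is the all-ones matrix minus the identity, which has rank at least j − 1. Its real rank is at most 24, so j ≤ 25.

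Delete one vector from each antipodal pair, and call the remaining set A′. Put f(s) = (s − 1)(s − 2)/2. Then f(4) = 3, f(1) = f(2) = 0 and f(−2) = 6. So the matrix (f(⟨x,y⟩)) indexed by A′ is congruent to the identity modulo 2, and is nonsingular.

On the sphere |y|² = 4, each function y ↦ f(⟨x,y⟩) is the sum of a quadratic form and a linear form. Hence |A′| ≤ 300 + 24, and |A| ≤ 349. Finally, 196560/349 > 563. ∎

Let E be the orthogonal sum of the space of symmetric 24 × 24 matrices, with the trace inner product, and two copies of ℝ²⁴. It has dimension 348. For θ ∈ [0, π/2) and x ∈ Λ define

$$\Phi_\theta(x)=\bigl(xx^{\mathsf T},\ x\cos\theta,\ x\sin\theta\bigr)\in E .$$

These points are distinct and have squared norm 20. Since s = ⟨x,y⟩ is an integer,

$$\langle\Phi_\theta(x),\Phi_{\theta'}(y)\rangle=s^2+s\cos(\theta-\theta')\ge0 .$$

When θ = θ′, this inner product vanishes exactly on the edges of H.

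Let a ≥ 1 and b ≥ 0. In the orthogonal sum of a copies of E and b planes, let S_θ consist of a copy of Φ_θ(Λ) in each copy of E, together with the point √20 (cos θ, sin θ) in each plane. The use of orthogonal planes follows Lenz's construction.

Let S be the union of the sets S_θ for M different angles θ. All points of S have the same norm, all inner products are non-negative, and some are zero. So the edges of the diameter graph of S are exactly the orthogonal pairs.

The M sets S_θ are disjoint. Each induces the complete join of a copies of H and b single vertices, and so has chromatic number at least 564a + b. If k < 564a + b, we must delete a point from every S_θ to obtain a k-colourable graph. After padding, this gives the lower bound ⌊n/C⌋ with C = 196560a + b.

It remains to choose a and b so that S fits in ℝᵈ and 564a + b ≥ d + 42.

* For d = 347, take a = 1 and b = 0. The set S lies in the affine hyperplane of E on which the matrix has trace 4, and this hyperplane has dimension 347.
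* For d ≥ 348, take a = ⌊d/348⌋ and b = ⌊(d − 348a)/2⌋ ≤ 173. The ambient dimension 348a + 2b is d or d − 1. Therefore 564a + b − d ≥ 216a − b − 1 ≥ 42.

This proves Theorem 4. ∎

Each S_θ contains a subset whose diameter graph is d-critical, and these subsets are pairwise disjoint. So for d ≥ 347 the construction also gives a negative answer to Question 4 of [10], which asks whether two such subsets must share at least d − 2 points.

## 5. What remains open

For (r+1)² − r/2 ≤ n < (r+1)², the optimal bound on |A₁| in Theorem 1 is either r − 1 or r, and we do not decide which. We also do not determine whether Br(d,d) is finite for 4 ≤ d ≤ 346.

## References

1. N. Alon, Problems and results in extremal combinatorics I, *Discrete Math.* 273 (2003), 31–53.
2. P. Brass, W. Moser and J. Pach, *Research Problems in Discrete Geometry*, Springer, 2005.
3. D. Cherkashin and V. Voronov, Exact chromatic numbers of small spheres, arXiv:2611.38307.
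4. J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
5. G. Damásdi, Geometric realizations with strong self-duality, Part II: Diameter graphs, Reuleaux polyhedra, and thrackles, arXiv:2610.06340.
6. P. Diaconis and R. L. Graham, Spearman's footrule as a measure of disarray, *J. Roy. Statist. Soc. Ser. B* 39 (1977), 262–268.
7. V. L. Dol'nikov, Some properties of graphs of diameters, *Discrete Comput. Geom.* 24 (2000), 293–299.
8. L. Esperet and M. Stehlík, The width of quadrangulations of the projective plane, *J. Graph Theory* 89 (2018); arXiv:1509.07716.
9. A. Hinrichs, Spherical codes and Borsuk's conjecture, *Discrete Math.* 243 (2002), 253–256.
10. G. López-Campos, On diameter graphs problems: A proof of Brass's conjecture, arXiv preprint, November 2026.
11. L. Lovász, Self-dual polytopes and the chromatic number of distance graphs on the sphere, *Acta Sci. Math. (Szeged)* 45 (1983), 317–323.
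12. A. Nakamoto and K. Ozeki, Coloring of locally planar graphs with one color class small, *Australas. J. Combin.* 67 (2017), 101–118.
13. A. Schrijver, Distances and cuts in planar graphs, *J. Combin. Theory Ser. B* 46 (1989), 46–57.
14. K. J. Swanepoel, A new proof of Vázsonyi's conjecture, *J. Combin. Theory Ser. A* 115 (2008), 888–892; arXiv:0705.0606.
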